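# Maximum likelihood in linear transformation models on the whole line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonparametric maximum likelihood estimator $(\hat\beta,\hat H)$ in the model $H_0(T)=\beta_0^\top Z+\varepsilon$, also known as the cumulative probability model. Its existing theory requires either a finite follow-up horizon or a grouping of the extreme responses. We remove both restrictions for a class of log-concave errors that includes the probit, logit and two extreme-value links. The estimator $\hat\beta$ is asymptotically efficient, with a remainder of order $n^{-1+o(1)}$, and $\hat H$ satisfies a weighted functional central limit theorem on the whole support. For bounded covariates, right censoring may be arbitrary or absent. Applications to likelihood ratio tests and conditional means are given.

## 1 Introduction

Let $T$ be a continuous response and $Z\in\mathbb R^d$ a vector of covariates. The linear transformation model states that
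$$H_0(T)=\beta_0^\top Z+\varepsilon ,$$
where $H_0$ is an unknown increasing bijection from an open interval onto $\mathbb R$. The error has a known distribution function $F=1-S$, with density $f$. Normal errors give a nonparametric Box–Cox model, logistic errors the proportional odds model, and extreme-value errors Cox's model.

We observe $n$ independent copies of $(X,\Delta,Z)$, where $X=\min(T,C)$, $\Delta=1_{\{T\le C\}}$, and $(Z,C)$ is independent of $\varepsilon$. The censoring time $C$ may be infinite. The nonparametric maximum likelihood estimator (NPMLE) maximises
$$\prod_{i=1}^n\big\{F(H(X_i)-\beta^\top Z_i)-F(H(X_i-)-\beta^\top Z_i)\big\}^{\Delta_i}\,S(H(X_i)-\beta^\top Z_i)^{1-\Delta_i}\tag{1.1}$$
over $\beta\in\mathbb R^d$ and all non-decreasing right-continuous $H$ with values in $[-\infty,\infty]$. Without censoring, this is ordinal regression with one category per observation, a method in common use in biostatistics (Liu et al., 2017).

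The large-sample theory of this estimator has a long history. Murphy, Rossini and van der Vaart (1997) proved its efficiency in the proportional odds model. Kosorok, Lee and Fine (2004) and Zeng and Lin (2006, 2007) treated much wider classes of models, with closely related likelihoods. These papers assume that follow-up stops at a time which a positive fraction of the population survives. This keeps the cumulative hazard bounded, but it excludes uncensored data.

The work closest to ours is that of Li, Tian, Zeng and Shepherd (2023), who consider uncensored responses and identify the unboundedness of $H_0$ as the obstacle. They obtain a limit theory after collapsing the responses outside a fixed interval into two categories. To our knowledge, the problem for the original data has remained open outside Cox's model, where partial likelihood provides special tools (Andersen and Gill, 1982; Bailey, 1984). The information bound has long been known to be governed by a Sturm–Liouville equation (Bickel et al., 1993), and Bickel and Ritov (1997) proved local asymptotic normality of the ranks. Those results do not describe the maximiser of (1.1).

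In this paper we prove that the unmodified NPMLE is efficient, and we find the limit law of $\hat H$ on the whole support. We follow the method that Fernández and Rivera (2020) developed for Kaplan–Meier double integrals. They separate an interior from an exterior region and use the forward operator to express second-order terms as double martingale integrals. They then control the off-diagonal part by two successive martingale inequalities.

Their starting point, Duhamel's equation, is unavailable here because $\hat H$ is defined implicitly. We replace it by a deterministic comparison of $\hat H$ with the Kaplan–Meier estimator, followed by an energy inequality. As in Murphy (1994), the jumps of $\hat H$ are compared with those of an oracle step function.

### 1.1 Notation

#### 1.1.1 The time scale

The maximisation of (1.1) involves the times only through their order, so we work on the scale on which $H_0(t)=t$. After adding a constant to $H_0$ and $\varepsilon$, we may assume that $\mathbb P(X>0)>0$. Put $\eta=\beta_0^\top Z$ and $J=\{t:\mathbb P(X\ge t)>0\}$. The uncensored times have sub-density $r(t)=\mathbb E[1_{\{C\ge t\}}f(t-\eta)]$.

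Let $t_1<\dots<t_m$ be the uncensored times, and let $\tau_n=\max_iX_i$. In (1.1) it suffices to consider step functions equal to $-\infty$ before $t_1$ and to $\alpha_k$ on $[t_k,t_{k+1})$, where $t_{m+1}=\infty$. If $t_m=\tau_n$, then $\alpha_m=\infty$ and we set $m'=m-1$. Otherwise $m'=m$. We write $J_n$ for the set of $t\le\tau_n$ at which $\hat H(t)$ is finite.

#### 1.1.2 Counting processes and the forward operator

Let $\psi=-f'/f$, $\lambda=f/S$ and $\rho=\lambda'/\lambda=\lambda-\psi$. Then $\rho=-A\psi$, where
$$(Ag)(x)=g(x)-S(x)^{-1}\int_x^\infty g\,dF$$
is the forward operator of Ritov and Wellner (1988) and Efron and Johnstone (1990). We write $\lambda_i(t)=\lambda(t-\eta_i)$ and $\rho_i(t)=\rho(t-\eta_i)$. Define
$$\phi=\Delta\psi(X-\eta)+(1-\Delta)\lambda(X-\eta),$$
and define $\phi'$ in the same way from $\psi'$ and $\lambda'$.

Let $N_i(t)=\Delta_i1_{\{X_i\le t\}}$, $Y_i(t)=1_{\{X_i\ge t\}}$ and $dM_i=dN_i-Y_i\lambda_i\,dt$. The $M_i$ are martingales in the natural filtration enlarged by all the $(Z_i,C_i)$. Put $N=\sum N_i$, $M=\sum M_i$ and $R=\sum Y_i\lambda_i$, so that $\mathbb ER=nr$. The symbol $\int_0^t$ means $\int_{(0,t]}$ if $t>0$ and $-\int_{(t,0]}$ otherwise.

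#### 1.1.3 Interior and exterior regions

Define the tail beyond $t$, its sign and its size by
$$\begin{array}{llll}O_t=[t,\infty),&\sigma(t)=1,&\pi(t)=\mathbb P(X\ge t),&\text{if }t>0,\\ O_t=(-\infty,t),&\sigma(t)=-1,&\pi(t)=\mathbb P(X\le t,\Delta=1),&\text{if }t\le0.\end{array}$$
Let $\bar O_t$ be the closure of $O_t$, and put $q=1+n\pi$ and $w=1+nr$. The *interior* region is the interval $I=\{\pi\ge n^{-2}\}$, and its complement is the *exterior* region.

We write $U\prec V$, or $U=O_\prec(V)$, if for every $\delta>0$ the probability that $|U|\le n^\delta V$ for all values of the free variables tends to one. Note that $1/(n\pi)\prec1$ on $[t_1,\tau_n]$, so this interval lies in $I$ with probability tending to one. Also $q(t_1)\prec 1$. The letter $c$ denotes positive constants, which may depend on $\delta$.

## 2 Main Results

**Condition 2.1.**

i) $f>0$, $\psi\in C^2(\mathbb R)$, $\psi'>0$, and $\psi'+|\psi''|\le K(1+|\psi|)$ for some $K$.

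ii) $\mathbb Ee^{k|Z|}<\infty$ for every $k$, and $\operatorname{Var}(Z\mid\Delta=1)$ is non-singular.

iii) $\inf_Jr/\pi^{1+\delta}>0$ for every $\delta>0$.

Define the measures $\kappa(dx)=\mathbb E[\phi';X\in dx]$ and $\kappa_Z(dx)=\mathbb E[Z\phi';X\in dx]$. Let $\mathcal H$ be the Hilbert space of locally absolutely continuous functions on $J$ with
$$\|g\|^2=\int r\,g'^2dx+\int g^2d\kappa<\infty .$$
It has a reproducing kernel $G_t(x)$. We put $g_*(t)=\int G_t\,d\kappa_Z$ and
$$\dot\ell g=\Delta g'(X)-\phi\,g(X),\qquad\tilde\ell=\phi Z+\dot\ell g_*,\qquad\mathcal I=\mathbb E\tilde\ell\tilde\ell^\top .$$
Here $\phi Z$ is the score for $\beta$, and $\dot\ell g$ is the score for a perturbation of $H_0$ in the direction $g$.

### 2.1 Results for the regression coefficients

**Theorem 2.2.** *Under Condition 2.1, $\tilde\ell$ is the efficient score and $\mathcal I$ is non-singular. With probability tending to one the NPMLE exists and is unique, and for every $\delta>0$,*
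$$\hat\beta-\beta_0=\frac1n\sum_{i=1}^n\mathcal I^{-1}\tilde\ell_i+O_p(n^{-1+\delta}).$$
*In particular, $\sqrt n(\hat\beta-\beta_0)\to N(0,\mathcal I^{-1})$ in distribution, and $\hat\beta$ is efficient.*

### 2.2 Results for the transformation

Let $\chi_t=\dot\ell G_t+g_*(t)^\top\mathcal I^{-1}\tilde\ell$.

**Theorem 2.3.** *Under Condition 2.1, uniformly in $t\in J_n$,*
$$\hat H(t)-t\prec\{n\pi(t)\}^{-1/2},\qquad\hat H(t)-t=\frac1n\sum_{i=1}^n\chi_{t,i}+O_\prec\Big(\frac1{n\pi(t)}\Big).$$
*For each $a\in(1/2,1]$, the process $\sqrt n\,\pi^a(\hat H-H_0)$, set to zero outside $J_n$, converges weakly in $\ell^\infty(J)$, jointly with $\sqrt n(\hat\beta-\beta_0)$. Its limit is $\pi^a\mathbb W$, where $\mathbb W$ is centred Gaussian with covariance $G_s(t)+g_*(s)^\top\mathcal I^{-1}g_*(t)$.*

### 2.3 Analysis of Condition 2.1, and comparison with related works

Item i) holds for the probit, logit, complementary log-log and log-log links, for which $\psi(x)$ equals $x$, $2F(x)-1$, $e^x-1$ and $1-e^{-x}$ respectively. Item iii) excludes deep gaps in the tails of the response distribution. It is automatic in the usual settings.

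**Proposition 2.4.** *Assume items i) and ii). Then item iii) holds if $Z$ is bounded, whatever the censoring. It also holds if $Z$ is Gaussian and $C$ is independent of $Z$.*

The NPMLE papers cited above assume bounded covariates. For these four links, the estimator (1.1) therefore needs no substitute for their horizon or grouping.

**Example 2.5.** Suppose that $\beta_0=0$ and there is no censoring. Then $G_s(t)=F(s)S(t)/\{f(s)f(t)\}$ for $s\le t$. For logistic errors, $\pi^{1/2}\mathbb W$ behaves in the tails like a standardised Brownian bridge, which is unbounded. Hence the restriction $a>1/2$ cannot be relaxed.

## 3 Applications

**Example 3.1 (Likelihood ratio inference).** Let $p_n(\beta)$ be the profile log-likelihood. Integrating Equation (5.4) below gives, uniformly in $|\theta|\le n^{-1/2}\log n$,
$$p_n(\beta_0+\theta)-p_n(\beta_0)=\theta^\top\sum_i\tilde\ell_i-\tfrac n2\theta^\top\mathcal I\theta+o_p(1).$$
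Thus $2\{p_n(\hat\beta)-p_n(\beta_0)\}\to\chi^2_d$ in distribution. Moreover, $2\{p_n(\hat\beta)-p_n(\hat\beta+h/\sqrt n)\}$ is consistent for $h^\top\mathcal Ih$.

Our second application needs the whole support, since a mean cannot be recovered once the tails have been grouped. Let $F_z(t)=F(t-\beta_0^\top z)$ and $\hat F_z(t)=F(\hat H(t)-\hat\beta^\top z)$.

**Corollary 3.2.** *Assume Condition 2.1 and no censoring, and let $z$ lie in the support of $Z$. For each $a\in[0,1/2)$, the process $\sqrt n\,\pi^{-a}(\hat F_z-F_z)$ converges weakly in $\ell^\infty(\mathbb R)$ to a centred Gaussian process. If $\mathbb E|T|^p<\infty$ on the original scale for some $p>2$, then the plug-in estimator of $\mathbb E(T\mid Z=z)$ is asymptotically normal at rate $\sqrt n$.*

## 4 Conclusions and Final Remarks

The NPMLE of a transformation model can be used without modifying the tails of the data. The monotonicity of $\psi$ is essential to our proof, so the Cauchy link is not covered. We do not treat time-dependent covariates or frailty models, and we do not claim that the moment assumption on $Z$ is minimal.

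## 5 Proofs I: Road Map

The theorems follow from three intermediate results. The first is analytic and is proved in Appendix A.

**Lemma 5.1.**

*i) For $g\in\mathcal H$ and $b\in\mathbb R^d$, the variable $\dot\ell g+\phi\,b^\top Z$ is centred, with variance $\int rg'^2+\mathbb E[\phi'(g(X)-b^\top Z)^2]$.*

*ii) Let $u$ be right-continuous and of bounded variation, with $du$ carried by a compact subset of $J$. Then $\int rg'\,du+\int gu\,d\kappa$ equals $u(t)$ if $g=G_t$, and equals $\int u\,d\kappa_Z$ if $g=g_*$.*

*iii) For every $\delta>0$,*
$$|g_*|+|g_*'|\le c\pi^{-\delta},\qquad G_t(x)+|G_t'(x)|\le\frac{c\,\pi(x)^{-\delta}}{\max\{\pi(t),\pi(x)\}}.$$

*iv) There are functions $e_-$ and $e_+$ such that $G_t(x)=e_-(t\wedge x)\,e_+(t\vee x)$.*

The second is deterministic and is proved in Section 8. Let $\hat F_n$ be the Kaplan–Meier estimator computed without the covariates.

**Lemma 5.2.** *Let $m\ge2$. The log-likelihood is concave in $(\beta,\alpha)$, and strictly so if the uncensored $Z_i$ do not lie in a hyperplane. For each $\beta$ it has a unique maximiser $\hat H_\beta$, which is differentiable in $\beta$ and satisfies*
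$$|\hat H_\beta(t_k)-F^{-1}(\hat F_n(t_k))|\le\max_i|\beta^\top Z_i|,\qquad k\le m'.$$

The third, proved in Section 9, linearises the likelihood equations. Let $U=\nabla p_n$. Let $\mathcal G$ consist of the coordinates of $g_*$ and the functions $\pi(t)G_t$, $t\in J$.

**Lemma 5.3.** *Let $\beta=\beta_0+\theta$ with $|\theta|\le n^{-1/2}\log n$. There is a random right-continuous function $\bar u\prec q^{-1/2}$ of bounded variation, with $d\bar u$ carried by $I$, such that, uniformly in $\theta$, $t\in J_n$ and $g\in\mathcal G$,*
$$\hat H_\beta(t)-t=\bar u(t)+O_\prec(1/q(t)),\tag{5.1}$$
$$U(\beta)=\sum_i\phi_iZ_i+n\int\bar u\,d\kappa_Z-n\mathbb E[\phi'ZZ^\top]\theta+O_\prec(1),\tag{5.2}$$
$$n\Big\{\int rg'\,d\bar u+\int g\bar u\,d\kappa-\theta^\top\!\int g\,d\kappa_Z\Big\}=\sum_i(\dot\ell g)_i+O_\prec(1).\tag{5.3}$$

### 5.1 Proof of Theorem 2.2

The function $g_*$ represents the functional $h\mapsto\int h\,d\kappa_Z$ on $\mathcal H$. By Lemma 5.1.i and polarisation, $\tilde\ell$ is orthogonal to every nuisance score $\dot\ell h$. It is therefore the efficient score, and $\mathcal I=\mathbb E[\phi'(Z-g_*(X))Z^\top]$.

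If $b^\top\mathcal Ib=0$, the same lemma shows that $b^\top g_*$ is constant and equals $b^\top Z$ almost surely. Hence $b=0$.

Apply (5.3) to $g_*$, use Lemma 5.1.ii, and substitute in (5.2). The terms in $\bar u$ cancel, leaving
$$U(\beta_0+\theta)=\sum_i\tilde\ell_i-n\mathcal I\theta+O_\prec(1).\tag{5.4}$$
With probability tending to one, $\theta^\top U(\beta_0+\theta)<0$ on the sphere $|\theta|=n^{-1/2}\log n$. By Lemma 5.2, $p_n$ then has a unique maximiser, which lies inside this sphere. Setting $U=0$ in (5.4) gives the expansion. ∎

### 5.2 Proof of Theorem 2.3

The rate follows from (5.1). Taking $g=\pi(t)G_t$ in (5.3) gives
$$\bar u(t)=\theta^\top g_*(t)+\frac1n\sum_i(\dot\ell G_t)_i+O_\prec\Big(\frac1{n\pi(t)}\Big),$$
and Theorem 2.2 yields the expansion. After multiplication by $\sqrt n\pi^a$, its remainder is $O_\prec(n^{1/2-a})$ on $J_n$.

By Lemma 5.1.iv, $\dot\ell G_t$ is a multiple of one fixed function on $\{X\le t\}$ and of another on $\{X>t\}$. Thus $\{\pi(t)^a\dot\ell G_t\}$ is contained in the sum of two VC-subgraph classes. By Lemma 5.1.iii, both have envelope $c(\Delta+|\phi|)\pi(X)^{a-1-\delta}$, which is square-integrable for small $\delta$ by (6.3) below. As $\pi^ag_*$ is bounded, the class $\{\pi(t)^a\chi_t\}$ is Donsker (van der Vaart and Wellner, 1996, Sections 2.5–2.6).

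Finally, $\sup_{J\setminus J_n}\pi\to0$ in probability, and the variance of $\pi(t)^a\chi_t$ tends to zero with $\pi(t)$. By asymptotic equicontinuity, the empirical process is negligible on $J\setminus J_n$. The covariance is given by Lemma 5.1.i. ∎

## 6 Proofs II: Preliminary Results

### 6.1 The error distribution

Put $B=1+|\psi|$. Then
$$B(x+y)\le B(x)e^{K|y|},\qquad f\le cBFS,\qquad B\le c(1-\log FS).\tag{6.1}$$
The first bound is Gronwall's inequality. It shows that $\log f$ changes by a bounded amount within distance $1/B(x)$ of $x$, which gives the second. For the third, $\lambda(x)=\mathbb E[\psi(\varepsilon)\mid\varepsilon>x]>\psi(x)$, so $-\log S(x)\ge\int_{x-1}^x\psi\ge e^{-K}B(x)-1$ for large $x$. The left tail is symmetric.

Consequently $B(\varepsilon)$ has all moments, as does the log-concave variable $\varepsilon$. Since $\rho'=\lambda\rho-\psi'$, we also have
$$\lambda\le cBF,\qquad0<\rho\le cB,\qquad|\rho'|\le cB^2,\qquad\lambda'+|\lambda''|\le cB^2\lambda .$$
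Moreover, $\log(1-\log FS)$ is Lipschitz. So for each $\delta>0$ there is $h>0$ such that
$$(FS)(x+y)\ge c\,(FS)(x)^{1+\delta}\quad\text{for all }x\text{ and all }|y|\le h.\tag{6.2}$$

Condition 2.1.ii gives $\mathbb P(|Z|>\delta\log n)=o(n^{-k})$ for all $\delta$ and $k$. Hence $\max_ie^{k|Z_i|}\prec1$. It also follows that, for large $n$, every $t\in I$ is within $\delta\log n$ of the set $\{FS\ge n^{-3}\}$. Thus the length of $I$ and $\sup_IB$ are both $\prec1$.

### 6.2 Tail moments and the exterior region

For a fixed, sufficiently large $k$, let $\omega=e^{k|Z|}B(X-\eta)^k$, multiplied by $F(X-\eta)$ when $\Delta=0$ and $X\le0$. Up to constants, $\omega$ dominates $\Delta$, $1_{\{X>0\}}$, $|\phi|$ and $\phi'$, as well as their squares and their products with the powers of $|Z|$ used below.

**Lemma 6.1.** *For $0\le a<1$, $\delta>0$ and $t\in J$,*
$$\mathbb E[\omega\,\pi(X)^{-a};X\in\bar O_t]\le c\pi(t)^{1-a-\delta},\tag{6.3}$$
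$$\mathbb E[e^{k|Z_1|}B(t-\eta_1)^kY_1(t)\lambda_1(t)]\le c\pi(t)^{1-\delta},\qquad|t|\le c\pi(t)^{-\delta}.\tag{6.4}$$

**Proof.** Let $E_t$ be the event whose probability defines $\pi(t)$. If $x$ lies between $\varepsilon$ and $-\eta$, then $B(x)\le B(\varepsilon)+B(-\eta)$. For $t>0$, this applies on $E_t$ to $x=X-\eta$ and to $x=t-\eta$.

For $t\le0$, use $\lambda\le cBF$. Given $(Z,C)$, the quantities $F(C-\eta)1_{\{C\le t\}}$ and $F(t-\eta)1_{\{C\ge t\}}$ are the probabilities of $\{T\le C\le t\}$ and $\{T\le t\le C\}$. These are subsets of $E_t$ on which the same bound on $B$ applies.

So, for $a=0$, both expectations are at most $\mathbb E[\Omega;E_t]$, where $\Omega$ has all moments. Hölder's inequality gives the claimed bounds. For $a>0$, sum over the dyadic level sets of $\pi$. The last bound follows from $\pi(t)\le\mathbb P(|T|\ge|t|)$. ∎

By (6.4) and Condition 2.1.iii, $w\prec q\prec w$ on $I$. By (6.3) and the inequality $n/q\le n^\delta\pi^{\delta-1}$,
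$$\sum_i\omega_i/q(X_i)\prec1,\qquad n\,\mathbb E[\omega\,\pi(X)^{-1/4};X\notin I]\to0.\tag{6.5}$$
The second statement disposes of the exterior region. It shows that the exterior parts of all the sums, expectations and compensators below are negligible.

### 6.3 Concentration

**Lemma 6.2.** *Let $h$ be a fixed function of one observation with $|h|\le c\omega$. Let $\zeta$ be $1$ or a coordinate of $Z$, and let $j\in\{0,1,2\}$. Uniformly in $t\in I$ and in intervals $L\subset\bar O_t$, the sums*
$$\sum_ih_i1_{\{X_i\in L\}}\qquad\text{and}\qquad\sum_i\zeta_iY_i(t)\lambda_i(t)\rho_i(t)^j$$
*differ from their means by $O_\prec(q(t)^{1/2})$.*

**Proof.** Discard the event $|Z|>\delta\log n$ and, in the first sum, the event $X\notin I$. The summands are then bounded by $n^{O(\delta)}$, and the variances of the sums are $\prec q(t)$ by Lemma 6.1. A polynomial grid in $I$, refined by quantiles of $X$, covers each class by $n^{O(1)}$ brackets of $L^1$-size $1/n$. Bernstein's inequality and a union bound finish the proof. ∎

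In particular, $\nu:=R-w$ satisfies $\nu\prec q^{1/2}$, and $R\prec q$ on $I$.

We shall use the following inequality (van de Geer, 1995, Lemma 2.1). A local martingale $W$, starting at zero and with jumps bounded by $b$, satisfies
$$\mathbb P(\sup|W|\ge x,\ \langle W\rangle_\infty\le v)\le2\exp\{-x^2/(2v+2bx)\}.$$

**Lemma 6.3.** *Let the processes $h_i$ be predictable, and let $t$ range over $I$.*

*i) If $h_i\prec q^{-a}$ on $I$, with $a\ge1/2$, then $\sum_i\int_0^th_i\,dM_i\prec q(t)^{1/2-a}$.*

*ii) If $h_i\prec1$ on $I$, then $\sum_i\int_Lh_i\,dM_i\prec q(t)^{1/2}$ for intervals $L\subset\bar O_t\cap I$.*

**Proof.** Truncate $h_i$ at $n^\delta$ times its bound, which preserves predictability. In i), the integral over $I\cap\{q\ge2^l\}$ has jumps $\prec2^{-la}$ and predictable variation $\prec2^{l(1-2a)}$. In ii), the integral over $I\cap\{q\le2^l\}$ has jumps $\prec1$ and predictable variation $\prec2^l$. Apply the inequality to each of the $O(\log n)$ values of $l$. ∎

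## 7 Proofs III: Double Stochastic Integrals

For $\zeta$ as in Lemma 6.2, define the random signed measures
$$\Xi=\sum_i\rho_i\,dM_i,\qquad\Xi_\zeta=\sum_i\zeta_i\rho_i'\,dM_i,$$
$$\Gamma_\zeta(L)=\sum_i\zeta_i\phi_i'1_{\{X_i\in L\}}-n\mathbb E[\zeta\phi';X\in L].$$
Since $\psi=\lambda+A\psi=\lambda-\rho$, we have $\phi_i=\lambda_i(X_i)-\Delta_i\rho_i(X_i)$, and similarly for $\phi_i'$. Integrating $\lambda'=\lambda\rho$ and $\lambda''=\lambda(\rho^2+\rho')$ from $x$ to $X_i$ gives
$$\sum_{X_i\ge x}\phi_i=R(x)-\Xi([x,\infty)),\tag{7.1}$$
$$\phi_i'Y_i(x)=Y_i(x)\lambda_i'(x)+\int_x^\infty Y_i\lambda_i\rho_i^2\,dy-\int_{[x,\infty)}\rho_i'\,dM_i.\tag{7.2}$$
Both identities hold at $x=-\infty$, where the first term on the right vanishes.

Let $\mu_j(t)=\int_0^tw^{-j}dM$ for $j=1,2$. By Lemma 6.3, $\mu_j\prec q^{1/2-j}$ on $I$.

**Lemma 7.1.** *The bound $\int_0^tV\,d\mu_j\prec q(t)^{1-j}$ holds uniformly in $t\in I$ in each of the following cases:*

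*a) $V$ is predictable and $V\prec q^{1/2}$;*

*b) $V(x)=D(O_x)$, for any random signed measure $D$ with $\int q^{-1/2}d|D|\prec1$;*

*c) $V(x)=\Xi(O_x)$ or $V(x)=\Xi_\zeta(O_x)$;*

*d) $V(x)=\Gamma_\zeta(O_x)$.*

**Proof.** Case a) is Lemma 6.3.i.

In case b), Fubini's theorem shows that the integral is
$$\prec\int\max\{q(y),q(t)\}^{1/2-j}\,|D|(dy)\le q(t)^{1-j}\int q^{-1/2}d|D|.$$
This bound is pathwise, so it is uniform over families of measures $D$.

In case c), $V\prec q^{1/2}$ by Lemma 6.3.ii. On the negative half-line $V$ is predictable, and a) applies. For $t>0$, split the double integral into a rectangle, an off-diagonal part and the diagonal:
$$\int_0^t\Xi(O_x)\,d\mu_j(x)=\Xi((t,\infty))\,\mu_j(t)+\int_0^t\mu_j(y-)\,\Xi(dy)+\sum_i\int_0^t\frac{\rho_i}{w^j}\,dN_i .$$
The first term is $\prec q^{1/2}q^{1/2-j}$. The second has a predictable integrand of order $q^{1/2-j}$, so a second application of Lemma 6.3.i bounds it. The third is bounded by (6.5). The argument for $\Xi_\zeta$ is identical.

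In case d), Equation (7.2) gives
$$\Gamma_\zeta(O_x)=\sigma(x)V_1(x)+\int_{O_x}V_2\,dy-\Xi_\zeta(O_x),$$
where $V_l$ is the centred version of $\sum_i\zeta_iY_i\lambda_i\rho_i^l$. By Lemma 6.2, these three terms fall under a), b) and c) respectively. ∎

## 8 Proofs IV: Comparison with the Kaplan–Meier Estimator

### 8.1 Proof of Lemma 5.2

Let $l(x,y)=\log\{F(y)-F(x)\}$ for $x<y$. Then $l_{xy}>0$ and
$$l_x+l_y=-\mathbb E[\psi(\varepsilon)\mid x<\varepsilon\le y].$$
As $\psi'>0$, the right side has negative partial derivatives. Therefore
$$l_{xx}+l_{xy}<0,\qquad l_{xy}+l_{yy}<0.\tag{8.1}$$
In particular $l$ is strictly concave, as are $\log F$ and $\log S$ (compare Pratt, 1981).

If the log-likelihood is affine in a direction $(b,\gamma)$, then $\gamma$ equals $b^\top Z_i$ at each finite endpoint of the cell of each uncensored observation. Adjacent cells share an endpoint, so these values $b^\top Z_i$ all coincide. This proves the concavity claims.

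For fixed $\beta$, the log-likelihood tends to $-\infty$ at the boundary of $\{\alpha_1<\dots<\alpha_{m'}\}$ and at infinity. So there is a unique maximiser $\alpha(\beta)$, and the implicit function theorem applies to it. At $\beta=0$, (1.1) is the Kaplan–Meier likelihood, so $\alpha_k(0)=F^{-1}(\hat F_n(t_k))$.

Let $k$ maximise $\alpha_k(\beta)-\alpha_k(0)$, and suppose that this maximum exceeds $\max_i|\beta^\top Z_i|$. Pass from $(0,\alpha(0))$ to $(\beta,\alpha(\beta))$. In each term containing $\alpha_k$, the argument $\alpha_k-\beta^\top Z_i$ strictly increases, and the other argument, if any, increases by no more. By $l_{xy}>0$ and (8.1), the derivative of that term in $\alpha_k$ strictly decreases. This is impossible, since the sum of these derivatives vanishes at both points. The lower bound is symmetric. ∎

### 8.2 The likelihood equations

From now on $\beta=\beta_0+\theta$, $\alpha=\alpha(\beta)$, and all bounds are uniform in $|\theta|\le n^{-1/2}\log n$.

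For $k\le m'$ we have $1/n\le\hat F_n(t_k)\le1-1/n$. By Lemma 5.2 and (6.1), $B\prec1$ on an interval of length $\prec1$ that contains all the finite $\alpha_k-\beta^\top Z_i$ and all the $X_i-\eta_i$ with $X_i\ge t_1$. In particular, the jumps $a_k=\alpha_k-\alpha_{k-1}$, for $2\le k\le m'$, satisfy $\sum a_k\prec1$.

Let $\hat\phi_i$ be the derivative of the $i$-th log-likelihood term with respect to $\beta^\top Z_i$. Thus $U(\beta)=\sum\hat\phi_iZ_i$. If $X_i<t_1$, then $\hat\phi_i=0$. Otherwise $\hat\phi_i$ is the mean of $\psi(\varepsilon)$ over the fitted cell of observation $i$, and $\hat\phi_i\prec1$.

Let $(x_k,y_k]$ be the cell of the observation at $t_k$. Differentiating along a common shift of all the $\alpha_j$, and then of those with $j\ge k$, gives
$$\sum_i\hat\phi_i=0,\qquad\sum_{X_i>t_k}\hat\phi_i=\frac{f(y_k)}{F(y_k)-F(x_k)}=\frac1{a_k}+O_\prec(1).\tag{8.2}$$
The last equality follows from $a_kf(y_k)-F(y_k)+F(x_k)=-\int_{x_k}^{y_k}(x-x_k)\psi f\,dx$.

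For $t\in[t_1,\tau_n]$ put $u(t)=\hat H_\beta(t)-t$, replacing an infinite value of $\hat H_\beta(\tau_n)$ by $\alpha_{m'}$. For $X_i\ge t_1$ put $u_i=u(X_i)-\theta^\top Z_i$, and let $d_i$ be the change in $\phi_i$ when its argument $X_i-\eta_i$ is increased by $u_i$. Since $\psi$ and $\lambda$ are increasing, $d_iu_i\ge0$. For $X_i<t_1$ put $d_i=u_i=0$. Then
$$\sum_i|\hat\phi_i-\phi_i-d_i|\prec1.\tag{8.3}$$
Indeed, censored observations after $t_1$ contribute zero, and those before $t_1$ contribute $O_\prec(q(t_1))$ in total. The observation at $t_k$, for $2\le k\le m'$, contributes $O_\prec(a_k)$. The remaining one or two contribute $O_\prec(1)$.

Let $D$ be the measure with masses $d_i$ at the points $X_i$, and set $Q(t)=\sigma(t)(D-\Xi)(O_t)$. By (7.1), (8.2) and (8.3),
$$(D-\Xi)(\mathbb R)\prec1,\qquad\frac1{a_k}-w(t_k)=Q(t_k)+\nu(t_k)+O_\prec(1).\tag{8.4}$$

We need one more bound. Let $\hat\omega_i=\Delta_i+(1-\Delta_i)(\phi_i+\hat\phi_i)$. We claim that $\sum_{X_i\in\bar O_t}\hat\omega_i\prec q(t)$ on $I$. By Lemmas 6.1 and 6.2, only the censored $\hat\phi_i$ with $t\le0$ need an argument.

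Let $t_k$ be the first uncensored time after $t\vee t_1$. By (8.2), $\sum_{X_i\le t_k}\hat\phi_i<0$. The censored terms are non-negative, so their sum is at most that of the $k$ uncensored $|\hat\phi_i|$. This is $\prec q(t)$, as claimed.

Dyadic summation, Taylor's theorem and the bounds of Section 6.1 now give
$$\sum_{X_i\ge t_1}\frac{\hat\omega_i}{q(X_i)}\prec1,\qquad d_i\prec\hat\omega_i|u_i|,\qquad d_i-\phi_i'u_i\prec\hat\omega_iu_i^2.\tag{8.5}$$

## 9 Proofs V: Interior Region

### 9.1 The energy inequality

Write $w_k=w(t_k)$ and $v_k=a_k-1/w_k$, for $2\le k\le m'$. Let $v$ be the right-continuous step function with $v(0)=u(0)$ and jumps $v_k$ at the $t_k$. Since $dN=dM+(w+\nu)\,dx$, on $[t_1,\tau_n]$ we have
$$u(t)=v(t)+\mu_1(t)+\int_0^t\frac\nu w\,dx+O_\prec(1/q(t)).\tag{9.1}$$
The error term is needed only at an uncensored $\tau_n$. There a single individual is at risk, so $q(\tau_n)\prec1$ by Lemma 6.2.

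Define
$$\mathcal E_1=\sum_kw_kv_k^2/a_k,\qquad\mathcal E_2=\sum_id_iu_i,\qquad\mathcal E=\mathcal E_1+\mathcal E_2.$$

**Lemma 9.1.** *We have $\mathcal E\prec1$, and $u\prec q^{-1/2}$ on $[t_1,\tau_n]$.*

**Proof.** By Cauchy–Schwarz and $\sum a_k\prec1$,
$$\sum_kq(t_k)^{1/2}|v_k|\prec\mathcal E_1^{1/2},\qquad v(t)-v(0)\prec\{\mathcal E_1/q(t)\}^{1/2}.\tag{9.2}$$
Summation by parts gives
$$\sum_id_iv(X_i)=v(0)D(\mathbb R)+\sum_kv_k\,\sigma(t_k)D(O_{t_k}).$$
By (8.4) and Lemmas 6.2 and 6.3, $D(\mathbb R)\prec\sqrt n$ and
$$\sigma(t_k)D(O_{t_k})=1/a_k-w_k+O_\prec(q(t_k)^{1/2}).$$
Also $v_k(1/a_k-w_k)=-w_kv_k^2/a_k$. Hence
$$\sum_id_iv(X_i)+\mathcal E_1\prec\sqrt n\,|v(0)|+\mathcal E_1^{1/2}.$$

By (9.1), $u_i-v(X_i)\prec q(X_i)^{-1/2}$ for $X_i\ge t_1$. By (8.5), $d_i^2\prec\hat\omega_id_iu_i$. Cauchy–Schwarz then gives $\sum_id_i\{u_i-v(X_i)\}\prec\mathcal E_2^{1/2}$, and so
$$\mathcal E\prec\mathcal E^{1/2}+\sqrt n\,|v(0)|.$$

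With probability tending to one, at least $cn$ observations are uncensored, lie in $[-1,0]$, and have $Z_i$ in a fixed ball. For these, $q(X_i)\ge cn$. Since $\psi'>0$, they also satisfy $d_iu_i\ge cu_i^2/(1+|u_i|)$, where $u_i\prec1$. Summing over them and using (9.2) gives $n\,v(0)^2\prec1+\mathcal E$.

Thus $\mathcal E\prec1+\mathcal E^{1/2}$, which forces $\mathcal E\prec1$. The bound on $u$ follows from (9.1) and (9.2). ∎

### 9.2 Proof of Lemma 5.3

By Lemma 9.1 and (8.5), $\int q^{-1/2}d|D|\prec1$, and hence $Q\prec q^{1/2}$. Define
$$\bar u(t)=u(0)+\mu_1(t)-\int_0^t\frac Qw\,dx,\qquad t\in I,\tag{9.3}$$
and extend $\bar u$ by its values at the endpoints of $I$. Then $\bar u\prec q^{-1/2}$, and the total variation of $\bar u$ is $\prec1$ by (6.5).

*Proof of (5.1).* We have the identity
$$v_k=-\frac{1/a_k-w_k}{w_k^2}+\frac{v_k^2}{a_k}.$$
Over the $t_k$ between $0$ and $t$, the sums of $v_k^2/a_k$ and of $w_k^{-2}$ are $\prec1/q(t)$, by Lemma 9.1 and (6.5). Hence (8.4) gives
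$$v(t)-v(0)=-\int_0^t\frac{Q+\nu}{w^2}\,dN+O_\prec(1/q(t)).$$

Substitute $dN=dM+w\,dx+\nu\,dx$. The integral against $dM$ is $\prec1/q(t)$ by cases a), b) and c) of Lemma 7.1. The integral against $\nu\,dx$ has the same order, because $Q$ and $\nu$ are $\prec q^{1/2}$. Inserting the remaining term in (9.1) gives $u=\bar u+O_\prec(1/q)$ on $[t_1,\tau_n]$.

*Proof of (5.2).* Let $L$ be $\mathbb R$ or $O_t$ with $t\in I$. By (8.5) and the previous step,
$$\sum_{X_i\in L}\zeta_id_i=\sum_{X_i\in L}\zeta_i\phi_i'\{\bar u(X_i)-\theta^\top Z_i\}+O_\prec(1).$$
Here the observations before $t_1$ contribute $O_\prec(q(t_1))=O_\prec(1)$ to the right side.

Integration by parts writes $\int_L\bar u\,d\Gamma_\zeta$ as a boundary term, which is $\prec1$, plus integrals of $\Gamma_\zeta(O_x)$ against
$$d\bar u=d\mu_1-(Q/w)\,dx.$$
These are $\prec1$ by Lemma 7.1.d and Lemma 6.2. The centred term in $\theta$ is $\prec\sqrt n|\theta|\prec1$. Therefore
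$$\sum_{X_i\in L}\zeta_id_i=n\,\mathbb E\big[\zeta\phi'\{\bar u(X)-\theta^\top Z\};X\in L\big]+O_\prec(1),\tag{9.4}$$
where $\bar u$ is held fixed in the expectation. Taking $L=\mathbb R$ and using (8.3) proves (5.2).

*Proof of (5.3).* Let $\Pi=n(\bar u\,\kappa-\theta^\top\kappa_Z)-\Xi$. By (8.4) and (9.4) with $\zeta=1$, we have $\Pi(\mathbb R)\prec1$ and $\sigma(x)\Pi(O_x)=Q(x)+O_\prec(1)$ on $I$.

For $g\in\mathcal G$, let $g_I$ agree with $g$ on $I$ and be extended by its values at the endpoints. By Lemma 5.1.iii, $g_I$ and $g_I'$ are $\prec1$. Fubini's theorem and (9.3) give
$$\int g_I\,d\Pi=\int_Ig'Q\,dx+O_\prec(1)=\int_Ig'\,dM-n\int rg'\,d\bar u+O_\prec(1).$$
Since $\lambda_i(g_I'+\rho_ig_I)=(\lambda_ig_I)'$,
$$\int_Ig'\,dM+\int g_I\,d\Xi=\sum_i\int(g_I'+\rho_ig_I)\,dM_i=\sum_i(\dot\ell g_I)_i .$$
This is (5.3) with $g_I$ in place of $g$. The difference is carried by the exterior region, and is negligible by (6.5) and Lemma 5.1.iii. ∎

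## Appendix A: Proof of Lemma 5.1

The function $r$ is bounded below on compact subsets of $J$, and $\kappa([-1,0])>0$. Hence $\mathcal H$ is complete and $g(0)^2\le c\|g\|^2$. Moreover, $|g(t)-g(0)|^2\le\|g\|^2\,|\int_0^tdx/r|$. So the reproducing kernel exists. By Condition 2.1.iii and (6.4),
$$G_t(t)\le c\,\pi(t)^{-1-\delta}.\tag{A.1}$$
Truncation and smoothing show that smooth functions whose derivative has compact support in $J$ are dense in $\mathcal H$.

i) For such a $g$, put $h=g-b^\top Z_1$. Then $(\dot\ell g)_1+\phi_1b^\top Z_1=\int(h'+\rho_1h)\,dM_1$, which is centred. Condition on $(Z_1,C_1)$, and suppress the shift by $\eta_1$ in the notation. Since $(\rho f)'=(\rho^2-\psi')f$ and $\rho f=\lambda'S$, the conditional variance is
$$\int_{-\infty}^{C_1}(h'+\rho h)^2f=\int_{-\infty}^{C_1}(h'^2+\psi'h^2)f+(\lambda'Sh^2)(C_1).$$
Take expectations and extend by density.

ii) Test the reproducing property against constants and against functions with compactly supported derivative. This gives $\int G_t\,d\kappa=1$, $\int g_*\,d\kappa=\kappa_Z(\mathbb R)$, and
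$$rG_t'(x)=1_{\{t\ge x\}}-\int_{[x,\infty)}G_t\,d\kappa,\qquad rg_*'(x)=\int_{[x,\infty)}(d\kappa_Z-g_*\,d\kappa).\tag{A.2}$$
We use these versions of the derivatives throughout. The claim follows by Fubini's theorem.

iii) The function $G_t$ is the unique minimiser of $\|h\|^2-2h(t)$, so $G_t=|G_t|\ge0$. By (A.2), it increases up to $t$ and decreases afterwards. By symmetry, $G_t(x)\le\min\{G_t(t),G_x(x)\}$, and (A.1) gives the bound on $G_t(x)$.

If $t\in O_x$, then $\pi(t)\le\pi(x)$ and $|G_t'(x)|\le1/r(x)$. Otherwise $|G_t'(x)|\le G_t(x)\kappa(O_x)/r(x)$. In both cases (6.3) and Condition 2.1.iii give the bound on $G_t'$.

Since $\mathbb E[\phi'G_t(X)]=1$, Jensen's inequality gives $|g_*(t)|^p\le G_t(t)\,\mathbb E[\phi'|Z|^p]$ for every $p\ge1$. Thus $|g_*|\le c\pi^{-\delta}$. By (A.2) and (6.3), $|rg_*'|\le c\pi^{1-2\delta}$, which bounds $g_*'$.

iv) Let $s<t$. Each of $G_s$ and $G_t$ minimises the part of the norm carried by $(-\infty,s]$, given its value at $s$. So they are proportional there. Also $G_t(s)>0$, since otherwise (A.2) and Gronwall's inequality would give $G_t(t)=0$. Hence on $(-\infty,t]$ the function $G_t$ is a multiple of one fixed function $e_-$. The symmetry of the kernel completes the proof. ∎

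## Appendix B: Proofs of Proposition 2.4 and Corollary 3.2

**Proof of Proposition 2.4.** Let $Z$ be bounded, and let $\eta_-$ and $\eta_+$ be the essential infimum and supremum of $\eta$. For $t>0$ we have $r(t)\ge\lambda(-\eta_+)\pi(t)$.

For $t\le0$ we have $\pi(t)\le F(t-\eta_-)$. Given $\delta$, take $h$ from (6.2) and $t_0\le0$ with $\mathbb P(\eta\le\eta_-+h,\ C\ge t_0)>0$. Since $f/F$ is decreasing, for $t\le t_0$,
$$r(t)\ge cF(t-\eta_--h)\ge c\,\pi(t)^{1+\delta}.$$
On $[t_0,0]$ the function $r$ is bounded below.

In the Gaussian case, $T$ has a positive log-concave density. Its hazard is bounded below on $(0,\infty)$, and its reversed hazard is bounded below on $(-\infty,0]$. With independent censoring this gives $r\ge c\pi$. ∎

**Proof of Corollary 3.2.** Fix a small $\delta>0$. Since $z$ lies in the support of $Z$, (6.1) and (6.2) show that $FS$, $f$ and $|f'|$ are at most $c\pi(t)^{1-\delta}$ on a neighbourhood of $t-\beta_0^\top z$ of fixed radius.

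Put $e(t)=\hat H(t)-t-(\hat\beta-\beta_0)^\top z$. On $\{\pi\ge n^{-1+\delta}\}$ we have $e\prec(n\pi)^{-1/2}$, so $e\to0$ uniformly there. Taylor's theorem gives
$$\sqrt n\,\pi^{-a}(\hat F_z-F_z)=\pi^{-a}f(\cdot-\beta_0^\top z)\sqrt n\,e+O_\prec(n^{a+\delta-1/2}).$$
The multiplier of $\sqrt n\,e$ is at most $c\pi^{1-a-\delta}$, and $1-a-\delta>1/2$. Thus Theorem 2.3 applies.

On the two remaining tails, $\sqrt n\,\pi^{-a}F_z(1-F_z)\le c\sqrt n\,\pi^{1-a-\delta}\to0$. By monotonicity, $\hat F_z(1-\hat F_z)=O_p(n^{-1+2\delta})$ there. This product vanishes outside $J_n$, and $\pi^{-a}\prec n^a$ on $J_n$. So both tails are negligible.

Finally, on the original scale the error in the conditional mean is $-\int(\hat F_z-F_z)(H_0(y))\,dy$. For $1/p<a<1/2$, the integral $\int\pi(H_0(y))^a\,dy$ is finite. The error is therefore a continuous linear functional of the weighted process. ∎
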